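\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Divisor problem in subprogressions]{The divisor problem modulo a prime power: level $3/4$ inside an individual progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(X;Q,b)$ be the error term for the sum of the divisor function over $n\le X$ with $n\equiv b\pmod Q$. Let $q$ and $Q$ be high powers of a prime $p$ with $X^{2/3}\le q\le Q\le X$. For every reduced class $a$ modulo $q$ we prove, uniformly in $p$, that the sum of $|E(X;Q,b)|$ over the classes $b\equiv a\pmod q$ is $O(X^{5/12+\eps}Q^{1/3}q^{-1/2})$. This saves a power of $X$ whenever $q^6Q^4\le X^{7-\delta}$ for a fixed $\delta>0$. Thus the level of distribution $3/4$ is reached after averaging over only $X^{1/12}$ classes. For a single class modulo $q\ge X^{2/3}$ the error is $O(X^{11/36+\eps})$.
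\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Write $d(n)$ for the number of positive divisors of $n$. For $\gcd(a,q)=1$ put
$$
E(X;q,a)=\sum_{\substack{n\le X\\ n\equiv a\bmod q}}d(n)-\frac1{\varphi(q)}\sum_{\substack{n\le X\\ \gcd(n,q)=1}}d(n).
$$
One expects that
\begin{equation}\label{eq:goal}
E(X;q,a)\ll X^{1-\delta}/q
\end{equation}
for $q\le X^{1-\eps}$, with some $\delta=\delta(\eps)>0$. Selberg and Hooley obtained this for $q\le X^{2/3-\eps}$ from Weil's estimate for Kloosterman sums, which gives an error $O(X^{1/3+\eps})$ when $q\le X^{2/3}$.

Larger individual moduli have been reached only when they have a special shape. Irving~\cite{Irv}, and then Wu and Xi~\cite{WuXi}, treated smooth squarefree moduli. Khan~\cite{Khan} treated $q=p^k$ with $k\ge7$ fixed and $p$ large. Liu, Shparlinski and Zhang~\cite{LSZ} found absolute constants $k_0$ and $\sigma>0$, which they did not specify, such that
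\begin{equation}\label{eq:LSZ}
E(X;q,a)\ll X/q^{1+\sigma}\qquad (q=p^k\le X^{2/3+\sigma},\ k\ge k_0,\ p\ge3).
\end{equation}

Much larger moduli are accessible if one sums over all classes. Banks, Heath-Brown and Shparlinski~\cite{BHS} proved~\eqref{eq:goal} on average over $a$ for $q\le X^{1-\eps}$, and Blomer~\cite{Blo} showed that $\sum_a|E(X;q,a)|^2\ll X^{1+\eps}$. Kerr and Shparlinski~\cite{KS} raised the intermediate question of averages over small families of classes, and studied it for prime moduli.

\subsection{Our results}

We strengthen~\eqref{eq:LSZ} as follows. Split the given progression into subprogressions to a larger modulus $Q$. We show that even the sum of the absolute values of all their error terms is small, and we give an explicit bound for it.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $k_0$ with the following property. Let $p$ be any prime, let $q=p^k$ with $k\ge k_0$, and let $Q$ be a power of $p$ with $X^{2/3}\le q\le Q\le X$. Then, for every $a$ coprime to $p$,
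$$
\sum_{\substack{b\bmod Q\\ b\equiv a\bmod q}}|E(X;Q,b)|\ll_\eps \frac{X^{5/12+\eps}Q^{1/3}}{q^{1/2}}
=\frac{X^{1+\eps}}{q}\left(\frac{q^6Q^4}{X^7}\right)^{1/12}.
$$
\end{theorem}

For $Q=q$ the proof needs no lower bound on $q$.

\begin{theorem}\label{thm:ind}
For every $\eps>0$ there is $k_0$ such that
$$
E(X;q,a)\ll_\eps X^{\eps}\left(X^{5/12}q^{-1/6}+(X/q)^{11/12}\right)
$$
for all primes $p$, all $q=p^k\le X$ with $k\ge k_0$, and all $a$ coprime to $p$.
\end{theorem}

\begin{cor}\label{cor:range}
For every $\eps>0$ there are $k_0$ and $\delta>0$ with the following property. If $q=p^k$ with $k\ge k_0$, and $Q\ge q$ is a power of $p$ with
$$
Q\le X^{3/4-\eps}\qquad\text{and}\qquad q^6Q^4\le X^{7-\eps},
$$
then, for every $a$ coprime to $p$,
$$
\sum_{\substack{b\bmod Q\\ b\equiv a\bmod q}}|E(X;Q,b)|\ll_\eps X^{1-\delta}/q.
$$
\end{cor}

Indeed, for $q\ge X^{2/3}$ this follows from Theorem~\ref{thm:main}, and for $Q\le X^{2/3}$ from Theorem~\ref{thm:ind}. In the remaining case, split the class $a$ into classes modulo the least power of $p$ that is at least $X^{2/3}$, and apply Theorem~\ref{thm:main} to each.

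Both theorems rest on an estimate for smoothed sums. For $0<\Delta\le1$, a \emph{$\Delta$-weight} is a smooth function on $\R^2$ which is supported in
$$
\cL=\{(x,y)\in[1/6,6]^2:\ |xy-1|\le2\Delta\}
$$
and whose derivatives of order $j$ are $O_j(\Delta^{-j})$ for all $j\ge0$. Let $W>1$, $q$ and $Q$ be powers of $p$ with $W^3\mid q$ and $qW\mid Q$. A function $\phi$ on $\Z$ has \emph{type $(q,Q,W)$} if $|\phi|\le1$, $\phi$ is supported on one reduced class $a$ modulo $q$, and
\begin{equation}\label{eq:type}
\phi(n+Q/W)=e(\lambda/W)\phi(n)\qquad(n\in\Z)
\end{equation}
for some integer $\lambda$ coprime to $p$. Such a function has period $Q$.

\begin{theorem}\label{thm:key}
For every $\eps>0$ there are positive integers $m$ and $C$ with the following property. Let $p$ be a prime, let $\phi$ have type $(q,Q,W)$ with $W=p^{3m+1}$, and let $w$ be a $\Delta$-weight. If $Q\le X$, $1/6\le U\le V$ and $UV\le X$, then the sum
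$$
S=\sum_{u,v\in\Z}w\left(\frac uU,\frac vV\right)\phi(uv)
$$
satisfies
$$
S\ll_\eps p^C\,\frac{X^{5/12+\eps}Q^{1/3}}{q^{1/2}}\left(1+\frac X{q^{3/2}}+\frac{\min(\Delta V,Q)}q\right)^{1/2}.
$$
\end{theorem}

\begin{remark}
Take $q$ near $X^{2/3}$ and $Q$ near $X^{3/4-\eps}$. By Corollary~\ref{cor:range}, inside \emph{every} reduced class modulo $q$ the asymptotic formula holds for almost all classes modulo $Q$, although there are fewer than $X^{1/12}$ of them. By comparison, Blomer's bound and Cauchy's inequality give a saving in the sum of Corollary~\ref{cor:range} only when $qQ<X$.
\end{remark}

\begin{remark}
For $q\ge X^{2/3}$, Theorem~\ref{thm:ind} gives the error exponent $11/36=0.3055\ldots$. This is smaller than the exponent $209/670=0.3119\ldots$ recently obtained in the circle problem~\cite{CGZZ}. The theorem also gives~\eqref{eq:LSZ} with $\sigma=1/55$ for all primes $p$, and~\eqref{eq:goal} for $q\le X^{7/10-\eps}$ and $k\ge k_0(\eps)$. We have not been able to remove the averaging over $b$ for moduli beyond $X^{7/10}$, and we obtain nothing for small $k$.
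\end{remark}

\begin{remark}
We view $S$ as one value of a function on a space of affine lattices, and we bound a weighted twelfth moment of that function. This is possible because, on a short $p$-adic arc of a hyperbola, area-preserving affine maps can add any small cubic polynomial to $uv$.

Several ideas are borrowed. Comparing arcs by integral affine maps underlies the method of Bombieri and Iwaniec, as used by Iwaniec and Mozzochi~\cite{IM}. Decoupling enters homogeneous dynamics through restricted projection theorems; see~\cite{GGW,JL,LMWY}. Our weights are modelled on the refined decoupling of Guth, Iosevich, Ou and Wang~\cite{GIOW}. The device of decoupling in many short steps goes back to Pramanik and Seeger~\cite{PS}.
\end{remark}

\subsection{Notation}

We put $e(x)=e^{2\pi ix}$, and $\psi$ is the character of $\Q_p/\Z_p$ with $\psi(j/p^i)=e(j/p^i)$. A class modulo a power of $p$ is identified with a ball in $\Z_p$, and a function whose period is a power of $p$ is extended to $\Z_p$. A bar denotes a multiplicative inverse.

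Once $\eps$ is fixed, $A\lesssim B$ means that $|A|\le p^{C}X^{c\eps}B$, where $C$ depends only on $\eps$ and $c$ is absolute. Since $p\ge2$, this absorbs constants and powers of $\log X$. We suppress the dependence on the constants in the definition of a $\Delta$-weight. It suffices to prove each theorem with $\lesssim$, because $\eps$ is arbitrary and $p\le X^{1/k}$ in Theorems~\ref{thm:main} and~\ref{thm:ind}.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:ind}}

In this section we take Theorem~\ref{thm:key} for granted. We first supplement it in the range where $U$ is small.

In the setting of that theorem, put
$$
\widehat\phi(h)=\sum_{b\bmod Q}\phi(b)e(hb/Q),\qquad \widetilde w(x,\xi)=\int_\R w(x,y)e(-\xi y)\,dy.
$$
By~\eqref{eq:type} we have $\widehat\phi(h)=0$ when $p\mid h$. Poisson summation in $v$ therefore gives
\begin{equation}\label{eq:poisson}
S=\frac VQ\sum_{p\nmid h}\ \sum_{p\nmid u}\widetilde w\left(\frac uU,\frac{hV}Q\right)\widehat\phi(h\bar u).
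\end{equation}
Integration by parts shows that, for every $A\ge0$,
\begin{equation}\label{eq:decay}
\partial_x^i\widetilde w(x,\xi)\ll_A\Delta^{1-i}(1+\Delta|\xi|)^{-A}\qquad(i=0,1).
\end{equation}
The next lemma uses one step of the $q$-analogue of van der Corput's method, as in~\cite{Irv}.

\begin{lemma}\label{lem:short}
In the setting of Theorem~\ref{thm:key}, suppose that $Q/q\le Q^{1/3}$ and $U\le Q^{2/3}$. Then $S\lesssim (U/\Delta)^{1/2}Q^{2/3}q^{-1/2}$.
\end{lemma}

\begin{proof}
Put $R=Q/q$ and $Z=\Delta U$. By~\eqref{eq:poisson} and~\eqref{eq:decay}, it is enough to prove the bound for
$$
T=\sum_{p\nmid u}\omega(u)\widehat\phi(h\bar u),
$$
where $p\nmid h$, the function $\omega$ is supported in $[U/6,6U]$, $|\omega|\le1$ and $|\omega'|\le1/Z$. We have $\widehat\phi(h\bar u)=\beta(u)e(ah\bar u/Q)$ with
$$
\beta(u)=\sum_{j\bmod R}\phi(a+qj)e(jh\bar u/R),\qquad \sum_{\substack{u\bmod R\\ p\nmid u}}|\beta(u)|^2\le R^2.
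$$

Let $H$ be the least power of $p$ with $H\ge Q^{1/3}$. Then $R\mid H\mid Q$, and $p^2\mid H$ because $W\mid R$. Cover $[U/6,6U]$ by $O(1/\Delta)$ disjoint intervals $\cI$ of length $Z$. Cauchy's inequality over the intervals and the classes modulo $H$ gives
\begin{equation}\label{eq:vdc}
|T|^2\ll\frac{HR}\Delta\sum_{\cI}\sum_{\substack{t\bmod H\\ p\nmid t}}\Biggl|\sum_{\substack{u\in\cI\\ u\equiv t\bmod H}}\omega(u)e(ah\bar u/Q)\Biggr|^2.
\end{equation}
We claim that the sum over $\cI$ and $t$ is $\lesssim U$, which proves the lemma.

Open the square. The diagonal contributes $O(U)$. Consider the pairs $u$, $u+jH$ with $0<|j|\le Z/H$, and put $Q_j=Q/\gcd(Q,jH)=p^\nu$. If $\nu\ge1$, the phase is $f(u)/Q_j$, where $f(u)=c/(u(u+jH))$ and $c$ is a $p$-adic unit. For distinct units $u\equiv u'\pmod{p^2}$ we have
$$
\frac{f'(u)-f'(u')}{u-u'}\equiv 6cu^{-4}\pmod{p^2},
$$
so this quotient has valuation at most $1$. Hence, for any integer $\xi$, at most $p^4$ units $u$ modulo $p^{\lceil\nu/2\rceil}$ satisfy $f'(u)+\xi\equiv0\pmod{p^{\lfloor\nu/2\rfloor}}$. Splitting into classes modulo $p^{\lceil\nu/2\rceil}$, on which the phase is linear, we obtain
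$$
\Biggl|\sum_{\substack{u\bmod Q_j\\ p\nmid u}}\psi\left(\frac{f(u)+\xi u}{Q_j}\right)\Biggr|\le p^4Q_j^{1/2}.
$$
By completion and partial summation, each pair $(\cI,j)$ contributes $\lesssim Q_j^{1/2}+ZQ_j^{-1/2}$. This also holds, trivially, when $\nu=0$. Since $\sum_{1\le j\le J}\gcd(j,Q)\le Jd(Q)$, the off-diagonal terms total
$$
\lesssim\frac1\Delta\cdot\frac ZH\left((Q/H)^{1/2}+Z(H/Q)^{1/2}\right)\lesssim\frac Z\Delta=U.\qedhere
$$
\end{proof}

We now prove the two theorems together, taking $Q=q$ for Theorem~\ref{thm:ind}. Let $W=p^{3m+1}$ be as in Theorem~\ref{thm:key}, so that $W\lesssim1$. For Theorem~\ref{thm:main} we may assume that $Q\le X^{3/4}$, since otherwise the trivial bound $X^{1+\eps}/q$ suffices. For that theorem we may also assume that $q\ge W^3$, since otherwise $X\lesssim1$.

Let $\phi_0$ be the function of period $Q$ which equals the sign of $E(X;Q,b)$ at each $b\equiv a\pmod q$ and vanishes elsewhere. Let $\mu$ be its mean over the reduced classes modulo $Q$. The quantity to be estimated is
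$$
\sum_{n\le X}d(n)\bigl(\phi_0(n)-\mu\mathbf 1_{p\nmid n}\bigr).
$$
For a power $r$ of $p$, let $\Pi_r(n)$ be the mean of $\phi_0$ over the class of $n$ modulo $r$. Then $|\Pi_r|\le\min(1,r/q)$, and $\Pi_r$ is supported on the class of $a$ modulo $\min(q,r)$. We write
$$
\phi_0-\mu\mathbf 1_{p\nmid n}=\bigl(\Pi_{W^4}-\mu\mathbf 1_{p\nmid n}\bigr)+\sum_{\substack{Q'\mid Q\\ Q'>W^4}}\bigl(\Pi_{Q'}-\Pi_{Q'/p}\bigr).
$$
The first bracket is $O(W^4/q)$, has period $W^4$ and mean zero, and vanishes on the multiples of $p$. By Dirichlet's hyperbola method it contributes $O(W^8X^{1/2}/q)$, which is acceptable in both theorems.

Fix $Q'$ and put $q'=\min(q,Q'/W)$. Then $W^3\mid q'$ and $q'W\mid Q'$. The function $\Pi_{Q'}-\Pi_{Q'/p}$ is the sum over $\lambda$ modulo $W$ of the functions
$$
n\mapsto\frac1W\sum_{j\bmod W}e(-\lambda j/W)\bigl(\Pi_{Q'}-\Pi_{Q'/p}\bigr)(n+jQ'/W).
$$
Those with $p\mid\lambda$ vanish, because $\Pi_{Q'}-\Pi_{Q'/p}$ has mean zero on every class modulo $Q'/p$. Each of the others is $2Wq'/q$ times a function $\phi$ of type $(q',Q',W)$.

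Next we decompose the cutoff. Fix a smooth function $\rho$ supported in $[1/2,2]$ with $\sum_{j\in\Z}\rho(2^jt)=1$ for $t>0$, and put $X_1=\lfloor X\rfloor+1/2$. Into the sum of $\phi(uv)$ over positive $u,v$ with $uv<X_1$ we insert
$$
1=\sum_{i,j\in\Z}\rho\left(\frac u{2^i}\right)\rho\left(\frac{2^juv}{X_1-uv}\right).
$$
Only $O(\log^2X)$ terms contribute. Each has the form $w(u/U,v/V)$ for a $\Delta$-weight $w$, where $U=2^i$ and
$$
(UV,\Delta)=(2^{-j}X_1,\,1)\quad\text{if } j\ge0,\qquad (UV,\Delta)=(X_1,\,2^j)\quad\text{if } j<0.
$$
By symmetry we may suppose that $1/6\le U\le V$. It remains to bound $(q'/q)S$, where $S$ is as in Theorem~\ref{thm:key} with $q',Q',2X$ in place of $q,Q,X$. There are three cases.

\emph{Case 1: $q'<q$.} Here $Q'=Wq'$, and Theorem~\ref{thm:key} gives
$$
\frac{q'}qS\lesssim\frac{X^{5/12}q'^{\,5/6}+X^{11/12}q'^{\,1/12}}q\le X^{5/12}q^{-1/6}+(X/q)^{11/12}.
$$
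This is the only case when $Q=q$, so Theorem~\ref{thm:ind} follows. If $q\ge X^{2/3}$, the first term dominates, and it is acceptable for Theorem~\ref{thm:main}.

\emph{Case 2: $q'=q$ and $\Delta V\le q$.} Since $X\le q^{3/2}$, Theorem~\ref{thm:key} gives $S\lesssim X^{5/12}Q^{1/3}q^{-1/2}$.

\emph{Case 3: $q'=q$ and $\Delta V>q$.} Now $U/\Delta\le2X/q\le2X^{1/3}$. Since $WX^{2/3}\le Wq\le Q'\le X^{3/4}$, the hypotheses of Lemma~\ref{lem:short} hold, and
$$
S\lesssim\frac{X^{1/2}Q^{2/3}}q=\frac{X^{5/12}Q^{1/3}}{q^{1/2}}\left(\frac{XQ^4}{q^6}\right)^{1/12}\le\frac{X^{5/12}Q^{1/3}}{q^{1/2}}.
$$
This proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:key}}

\subsection{Preparations}

We need a $p$-adic form of the decoupling theorem of Bourgain, Demeter and Guth~\cite{BDG} for the cubic moment curve. Such results are known; see~\cite{JL,Woo}. Since uniformity in $p$ matters here, we include a proof. It follows Guo, Li, Yung and Zorin-Kranich~\cite{GLYZ}, whose argument is based on Wooley's efficient congruencing.

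Let $(A_x)$ be complex measurable functions on a finite measure space, indexed by a finite subset of $\Z_p$. Call a polynomial $P\in\Q_p[x]$ a \emph{symmetry} of this family if, for some constant $\zeta$ with $|\zeta|=1$, the family $(\zeta\psi(P(x))A_x)$ has the same joint distribution as $(A_x)$. The symmetries form an additive group. A class of \emph{depth} $j$ is a class modulo $p^j$, and for a class $I$ we put $f_I=\sum_{x\in I}A_x$.

\begin{lemma}\label{lem:dec}
For every $\eps>0$ there is $m\ge1$, independent of $p$, with the following property. If every polynomial of degree at most $3$ in $p^{-3m}\Z_p[x]$ is a symmetry of $(A_x)$, then
$$
\|f_{\Z_p}\|_{12}^2\le p^{\eps m}\sum_{J\text{ of depth }m}\|f_J\|_{12}^2.
$$
\end{lemma}

\begin{proof}
Put $s_n=n(n+1)$. Let $D_n(m)$ be the least constant such that
$$
\|f_{\Z_p}\|_{s_n}^2\le D_n(m)\sum_{J\text{ of depth }m}\|f_J\|_{s_n}^2
$$
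for all families that have every polynomial of degree at most $n$ in $p^{-nm}\Z_p[x]$ as a symmetry. We may always assume that the right side is finite. Clearly $1\le D_n(m)\le p^m$. We show that
$$
\eta_n=\limsup_{m\to\infty}\ \sup_p\frac{\log D_n(m)}{m\log p}
$$
vanishes for $n=1,2,3$. For $n=1$ the functions $f_J$ are orthogonal, so $D_1(m)=1$.

Let $n\in\{2,3\}$, and assume that $\eta_\ell=0$ for $\ell<n$. Write $s=s_n$, $D=D_n$ and $\eta=\eta_n$. All terms $o(m)$ below are uniform in $p$. For a class $I$ of depth $b\le m$, let $\Sigma_I$ be the sum of $\|f_J\|_s^2$ over the classes $J\subset I$ of depth $m$. The substitution $x=\xi+p^bt$ with $\xi\in I$ shows that
\begin{equation}\label{eq:rescale}
\|f_I\|_s^2\le D(m-b)\Sigma_I\le p^{\eta(m-b)+o(m)}\Sigma_I.
\end{equation}
For $1\le\ell<n$ and $1\le a,b\le m$, let $M_\ell(a,b)$ be the least constant such that
$$
\int|f_I|^{s_\ell}|f_{I'}|^{s-s_\ell}\le M_\ell(a,b)\,\Sigma_I^{s_\ell/2}\,\Sigma_{I'}^{(s-s_\ell)/2}
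$$
for all the families under consideration and all classes $I,I'$ of depths $a,b$ that are distinct modulo $p$.

\emph{Step 1.} Put $a'=(n-\ell+1)b/\ell$, which equals $nb$ if $\ell=1$ and $b$ if $\ell=2$. We claim that
\begin{equation}\label{eq:lower}
M_\ell(a,b)\le p^{o(m)}M_\ell(a',b)\qquad\text{if } a\le a'\le m.
\end{equation}
After a translation we have $I'=p^b\Z_p$, and $I$ consists of units. The polynomials
\begin{equation}\label{eq:polys}
P(x)=\sum_{i=n-\ell+1}^nc_ix^i,\qquad c_i\in p^{-\ell a'}\Z_p,
\end{equation}
are symmetries, and they map $I'$ into $\Z_p$. So they remain symmetries when the measure is multiplied by $|f_{I'}|^{s-s_\ell}$. Let $\|\cdot\|_*$ be the $L^{s_\ell}$ norm for this new measure.

Given $\delta>0$, choose $m_0$ such that $D_\ell(m_0)\le p^{\delta m_0}$ for all $p$. Let $J=\xi+p^j\Z_p\subset I$ with $\ell m_0<j<a'-m_0$. We can prescribe the coefficients of $t,\dots,t^\ell$ in $P(\xi+p^jt)$ arbitrarily in $p^{-\ell m_0}\Z_p$ using coefficients $c_i\in p^{-\ell(j+m_0)-1}\Z_p$. Indeed, once the powers of $p^j$ are removed, the determinant of this linear system is $n\xi^{n-1}$ if $\ell=1$ and $3\xi^2$ if $\ell=2$, and so has valuation at most $1$.

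The resulting $P$ is of the form~\eqref{eq:polys}, because $j+m_0<a'$. The terms of degree greater than $\ell$ in $P(\xi+p^jt)$ have coefficients in $\Z_p$, because $j>\ell m_0$. The definition of $D_\ell(m_0)$ thus applies in the variable $t$, and
$$
\|f_J\|_*^2\le p^{\delta m_0}\sum_{J'\subset J\text{ of depth }j+m_0}\|f_{J'}\|_*^2.
$$
We use this repeatedly to pass from depth $a$ to depth $a'$. At most $3m_0+1$ levels are left over, and each costs a factor $p$ by Cauchy's inequality. Hence
$$
\|f_I\|_*^2\le p^{\delta m+3m_0+1}\sum_{J\subset I\text{ of depth }a'}\|f_J\|_*^2.
$$
Bounding each term by means of $M_\ell(a',b)$ gives~\eqref{eq:lower}.

\emph{Step 2.} Define $\beta(b)$ by $M_1(nb,b)^{2/s}=p^{\eta m-\beta(b)}$. H\"older's inequality and~\eqref{eq:rescale} give $\beta(b)\ge-o(m)$. Suppose that $n^2b\le m$. From the identity
$$
|f_I|^2|f_{I'}|^{s-2}=\bigl(|f_{I'}|^{s_{n-1}}|f_I|^{s-s_{n-1}}\bigr)^{1/n}\bigl(|f_{I'}|^s\bigr)^{1-1/n}
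$$
and H\"older's inequality we get
$$
M_1(nb,b)\le M_{n-1}(b,nb)^{1/n}D(m-b)^{(1-1/n)s/2}.
$$
Moreover $M_{n-1}(b,nb)\le p^{o(m)}M_1(n^2b,nb)$. For $n=2$ this is~\eqref{eq:lower}. For $n=3$ we use~\eqref{eq:lower}, then Cauchy's inequality, and then~\eqref{eq:lower} again:
$$
M_2(b,3b)\le p^{o(m)}M_2(3b,3b)\le p^{o(m)}M_1(3b,3b)\le p^{o(m)}M_1(9b,3b).
$$
Therefore $\beta(b)\ge\beta(nb)/n+\eta b/2-o(m)$.

Suppose that $\eta>0$. Fix an integer $\nu\ge4/\eta$ and take $b=\lfloor m/n^{\nu+1}\rfloor$. After $\nu$ iterations we find that $\beta(b)\ge2b-o(m)$.

\emph{Step 3.} Expanding $|f_{\Z_p}|^2$ and using the triangle inequality in $L^{s/2}$, we have
$$
\|f_{\Z_p}\|_s^2\le\sum_{I\text{ of depth }1}\|f_I\|_s^2+\sum_{J,J'}\|f_Jf_{J'}\|_{s/2},
$$
where $J,J'$ have depth $b$ and are distinct modulo $p$. By Cauchy's inequality and~\eqref{eq:lower},
$$
\|f_Jf_{J'}\|_{s/2}\le M_1(b,b)^{2/s}(\Sigma_J\Sigma_{J'})^{1/2}\le p^{\eta m-2b+o(m)}(\Sigma_J\Sigma_{J'})^{1/2}.
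$$
Since $\sum_{J,J'}(\Sigma_J\Sigma_{J'})^{1/2}\le p^b\Sigma_{\Z_p}$, we conclude that
$$
D(m)\le D(m-1)+p^{\eta m-b+o(m)}\le D(m-1)+p^{\eta'm}\qquad(m\ge m_1),
$$
where $\eta'\in(0,\eta)$ and $m_1$ do not depend on $p$. Thus $D(m)\le p^{m_1}+mp^{\eta'm}$, which contradicts the definition of $\eta$.
\end{proof}

For a ring $\mathcal R$, let $G(\mathcal R)=\mathrm{SL}_2(\mathcal R)\ltimes\mathcal R^2$ be the group of affine maps of $\mathcal R^2$ with determinant $1$. From now on $a,q,Q,W,U,V,\Delta$ are as in Theorem~\ref{thm:key}, and all classes are reduced. For a class $I$ put
$$
\cT_I=\{(u,v)\in I\times\Z_p:\ uv\equiv a\bmod q\}.
$$
The next lemma supplies the symmetries required by Lemma~\ref{lem:dec}.

\begin{lemma}\label{lem:maps}
Let $r,r_1$ be powers of $p$ with $W\mid r\mid r_1$ and $r_1^2W\mid q$. Let $I=u_0+r\Z_p$, and write its elements as $u=u_0(1+rt)$ with $t\in\Z_p$. For every $i\in\{1,2,3\}$ and $c\in pW^{-1}\Z_p$ there is $g\in G(\Q_p)$ with $g\cT_I=\cT_I$ such that, if $(u,v)\in\cT_I$ and $(u',v')=g(u,v)$, then
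$$
u'\equiv u\pmod{r_1W},\qquad u'v'\equiv uv+Qct^i\pmod Q.
$$
\end{lemma}

\begin{proof}
The affine change of variables $x=u/u_0-1$, $y=u_0v-a+ax$ has determinant $1$, and
$$
uv-a=y+xy-ax^2.
$$
On $\cT_I$ we have $x=rt$. It follows that $y\in r^2\Z_p$, and then that $y\equiv ar^2t^2\pmod{r^2W}$.

Let $\theta\in(Q/W)\Z_p$, so that $\theta\in q\Z_p$, and put $\kappa=\theta/r^2\in W\Z_p$. Both $\theta r$ and $\theta\kappa$ lie in $Q\Z_p$. Consider the following elements of $G(\Q_p)$:
\begin{align*}
g_1(x,y)&=(x+\theta/r,\ y),\\
g_2(x,y)&=\bigl((1+\kappa)x,\ (1+\kappa)^{-1}y\bigr),\\
g_3(x,y)&=(x+\theta y/r^3,\ y).
\end{align*}
At a point of $\cT_I$ they increase $uv$, respectively, by
\begin{align*}
(\theta/r)(y-2ax)-a\theta^2/r^2&\equiv-2a\theta t&&\pmod Q,\\
-\kappa y/(1+\kappa)-a(2\kappa+\kappa^2)x^2&\equiv-3a\theta t^2&&\pmod Q,\\
(\theta y/r^3)(y-2ax)-a\theta^2y^2/r^6&\equiv-2a^2\theta t^3&&\pmod Q.
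\end{align*}
Each of them changes $x$ by an element of $(q/r)\Z_p\subset r_1W\Z_p$ and preserves $uv$ modulo $q$. So each maps $\cT_I$ into itself. The inverses are maps of the same kind, and hence $g_i\cT_I=\cT_I$. Finally, $2$ and $3$ have valuation at most $1$, so $\theta$ can be chosen to make the coefficient of $t^i$ equal to $Qc$.
\end{proof}

Suppose that $r^2\mid q$ and $J=u_0+r\Z_p$. If $(u,v)$ and $(u+rx,v+ry)$ both lie in $\cT_J$, then $x,y\in\Z_p$ and $xv+yu\equiv0\pmod r$. Thus $\cT_J$ lies in a coset of the group
\begin{equation}\label{eq:Gamma}
\Gamma_J=\{(rx,ry):\ x,y\in\Z_p,\ ax+u_0^2y\equiv0\bmod r\},
\end{equation}
which has index $r^3$ in $\Z_p^2$. We use this to count pairs of points on a short arc. Put
$$
\cN=\frac{\Delta UV}q\left(1+\frac{UV}{q^{3/2}}+\frac{\Delta V}q\right),\qquad
\cL'=\{(x,y)\in[1/7,7]^2:\ |xy-1|\le3\Delta\}.
$$

\begin{lemma}\label{lem:pairs}
Suppose that $r^2\mid q$, $q\lesssim r^2$ and $\Delta UV\ge q$. For a class $J$ modulo $r$, let $n'_J$ be the number of $(u,v)\in\Z^2\cap\cT_J$ with $(u/U,v/V)\in\cL'$. Then $\sum_J(n'_J)^2\lesssim\cN$.
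\end{lemma}

\begin{proof}
The divisor bound gives $\sum_Jn'_J\lesssim\Delta UV/q$. Put $\cA=UV/r^3$. The image of $\Gamma_J\cap\Z^2$ under $(u,v)\mapsto(u/U,v/V)$ is a lattice of covolume $1/\cA$. Let $(rx/U,ry/V)$ be a shortest nonzero vector in it, and let $1/B$ be its length. Then $B\gg\cA^{1/2}$. The points that we count lie on $O(1+\cA/B)$ lines parallel to this vector, and on each line they are at least $1/B$ apart.

If $xy=0$, then the nonzero one of $x,y$ is divisible by $r$, so $B\le V/r^2$. A line parallel to an axis meets $\cL'$ in a segment of length $O(\Delta)$. Hence
$$
n'_J\ll(1+\cA/B)(1+B\Delta)\ll1+\cA+\Delta V/r^2.
$$
An arbitrary line meets $\cL'$ in at most two segments, each of length $O(\Delta^{1/2})$, by the curvature of the hyperbola. So if $xy\ne0$, then
$$
n'_J\ll(1+\cA/B)(1+B\Delta^{1/2})\ll1+\cA+B\Delta^{1/2}.
$$
Consequently the classes with $xy=0$ or $B\Delta^{1/2}\le1+\cA$ contribute $\lesssim\cN$.

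For each remaining class we have $B>1$. Hence $0<|x|\le U$ and $0<|y|\le V$, and
$$
(n'_J)^2\ll\Delta B^2\le\frac{\Delta UV}{r^2|xy|}.
$$
For given $x,y$, the congruence in~\eqref{eq:Gamma} has at most $4\gcd(x,y)$ solutions in units $u_0$ modulo $r$. These classes therefore contribute
$$
\ll\frac{\Delta UV}{r^2}\sum_{1\le x\le U}\sum_{1\le y\le V}\frac{\gcd(x,y)}{xy}\lesssim\frac{\Delta UV}q.\qedhere
$$
\end{proof}

\subsection{Concluding the proof}

Take $m$ from Lemma~\ref{lem:dec}, and put $K=p^m$ and $W=p^{3m+1}$. If $\Delta V>QX^\eps$, then $S\ll_\eps1$ by~\eqref{eq:poisson} and~\eqref{eq:decay}. If $\Delta UV<q$, then $S\lesssim1$ by the divisor bound. Both estimates are acceptable, so we assume that
$$
\Delta V\le QX^\eps\qquad\text{and}\qquad\Delta UV\ge q.
$$
We shall prove that
\begin{equation}\label{eq:target}
|S|^{12}\lesssim\frac{Q^4}{\Delta^5UV}\,\cN^6=\frac{\Delta Q^4(UV)^5}{q^6}\left(1+\frac{UV}{q^{3/2}}+\frac{\Delta V}q\right)^6.
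\end{equation}
This implies Theorem~\ref{thm:key}, since $\Delta\le1$ and $UV\le X$.

Let $r_1$ be the largest number of the form $WK^j$, $j\ge0$, with $r_1^2W\mid q$. It exists because $W^3\mid q$, and $q\lesssim r_1^2$.

\medskip
\emph{The space of lattices.} The group $G(\R)\times G(\Q_p)$ acts on $\R^2\times\Q_p^2$, whose points we write as $z=(z_\infty,z_p)$. Let $\cY$ be the orbit of the discrete set
$$
\Lambda_0=\bigl\{\bigl((u/U,v/V),(u,v)\bigr):\ u,v\in\Z[1/p]\bigr\}.
$$
The stabiliser of $\Lambda_0$ is the diagonally embedded group $G(\Z[1/p])$, with its real component conjugated by $\mathrm{diag}(1/U,1/V)$. Fix a Haar measure on $G(\R)$, and give $G(\Z_p)$ mass $1$. The groups are unimodular, and $G(\Q_p)=G(\Z_p)G(\Z[1/p])$. It follows that $\cY$ has finite invariant volume $c_0/(UV)$, with an absolute constant $c_0$. All integrals over $\cY$ are taken with respect to the invariant \emph{probability} measure.

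Let $w_1$ be any measurable function supported in $\cL$ with $w_1\ll1$. For a class $I$ and $\Lambda\in\cY$ put
$$
F_I(\Lambda)=\sum_{\substack{z\in\Lambda\\ z_p=(u,v)\in\cT_I}}w_1(z_\infty)\phi(uv),\qquad
n_I(\Lambda)=\#\bigl(\Lambda\cap(\cL\times\cT_I)\bigr).
$$
If the modulus of $I$ divides $r_1$, put also
$$
N_I=\sum_{\substack{J\bmod r_1\\ J\subset I}}n_J^2,\qquad \cM(I)=\int_\cY\frac{|F_I|^{12}}{N_I^5}.
$$
Where $N_I=0$ we have $F_I=0$, and the quotient is read as $0$. We write $F$ and $N$ for the sums of $F_I$ and of $N_I$ over all classes $I$ modulo $W$. Note that $F(\Lambda_0)=S$ when $w_1=w$.

\medskip
\emph{The weighted twelfth moment.} We claim that
\begin{equation}\label{eq:moment}
\int_\cY\frac{|F|^{12}}{N^5}\lesssim\cN.
\end{equation}

Let $I=u_0+r\Z_p$ with $r=WK^j<r_1$, and let $I_1,\dots,I_K$ be its subclasses modulo $rK$. For $0\le t<W$, let $A_t$ be the function $F_J$ attached to the class $J=u_0(1+rt)+rW\Z_p$. Let $g$ be the map of Lemma~\ref{lem:maps}, with $c\in pW^{-1}\Z_p=p^{-3m}\Z_p$. It preserves $\cT_J$ for every class $J\subset I$ whose modulus divides $r_1W$. By~\eqref{eq:type}, therefore,
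$$
A_t(g\Lambda)=\psi(\lambda ct^i)A_t(\Lambda),\qquad N_{I_\nu}(g\Lambda)=N_{I_\nu}(\Lambda)\quad(1\le\nu\le K).
$$

Partition $\cY$ into countably many sets $\cY'$ according to the value of the integer vector $(N_{I_1},\dots,N_{I_K})$. Each map $g$ preserves each set $\cY'$ and its measure. Since $\lambda$ is a unit, the family $(A_t)$ restricted to $\cY'$ satisfies the hypothesis of Lemma~\ref{lem:dec}. That lemma and H\"older's inequality give
\begin{align*}
\int_{\cY'}|F_I|^{12}&\le K^{6\eps}\Biggl(\sum_{\nu=1}^K\Bigl(\int_{\cY'}|F_{I_\nu}|^{12}\Bigr)^{1/6}\Biggr)^6\\
&\le K^{6\eps}\Biggl(\sum_{\nu=1}^KN_{I_\nu}\Biggr)^5\ \sum_{\nu=1}^K\int_{\cY'}\frac{|F_{I_\nu}|^{12}}{N_{I_\nu}^5}.
\end{align*}
As $\sum_\nu N_{I_\nu}=N_I$, dividing by $N_I^5$ and summing over $\cY'$ yields
$$
\cM(I)\le K^{6\eps}\sum_{\nu=1}^K\cM(I_\nu).
$$
We iterate this from the modulus $W$ to the modulus $r_1$, and obtain
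\begin{equation}\label{eq:iter}
\int_\cY\frac{|F|^{12}}{N^5}\le W^{11}\sum_{I\bmod W}\cM(I)\le W^{11}r_1^{6\eps}\sum_{J\bmod r_1}\cM(J).
\end{equation}

For a class $J$ modulo $r_1$ we have $F_J\ll n_J$ and $N_J=n_J^2$, so $\cM(J)\ll\int_\cY n_J^2$. Let $\mathcal C$ be the coset of $\Gamma_J$ that contains $\cT_J$. The set $\{z_\infty: z\in\Lambda,\ z_p\in\mathcal C\}$ is a translate of a lattice of covolume $r_1^3/(UV)$ in $\R^2$. Its distribution is invariant under $G(\R)$, so it is the Haar probability measure on such translates.

The number of points of this random set in $\cL$ has mean $\tau=\mathrm{area}(\cL)\,UV/r_1^3$ and second moment $\tau+\tau^2$. To see this, average first over translations, and then apply Siegel's mean value theorem~\cite{Sie} to the nonzero difference vectors. Since $\mathrm{area}(\cL)\ll\Delta$, we get
$$
\sum_{J\bmod r_1}\cM(J)\ll\frac{\Delta UV}{r_1^2}\left(1+\frac{UV}{r_1^3}\right)\lesssim\cN.
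$$
Together with~\eqref{eq:iter} this proves~\eqref{eq:moment}.

\medskip
\emph{Return to $\Lambda_0$.} Let $\Omega\subset G(\R)$ be the image under the exponential map of the ball of radius $c_1\Delta$ about $0$ in the Lie algebra. We take the absolute constant $c_1$ so small that $g^{-1}\cL\subset\cL'$ for all $g\in\Omega$. Lemma~\ref{lem:pairs}, with $r=r_1$, then gives
\begin{equation}\label{eq:orbit}
N(g\Lambda_0)\lesssim\cN\qquad(g\in\Omega).
\end{equation}

Let $\cK$ be the subgroup of $G(\Z_p)$ whose elements are congruent modulo $Q$ to diagonal linear maps. Its index is $(1+1/p)Q^4$. Its elements preserve $uv$ modulo $Q$ and permute the sets $\cT_J$, where $J$ runs over the classes modulo $r_1$. So $F$ and $N$ are invariant under $\cK$.

The map $\Omega\times\cK\to\cY$ given by acting on $\Lambda_0$ has fibres of size $O(X^{4\eps})$. Indeed, two points of a fibre differ by an element $\gamma$ of $G(\Z[1/p])\cap\cK\subset G(\Z)$ whose conjugate by $\mathrm{diag}(1/U,1/V)$ is within $O(\Delta)$ of the identity. The diagonal entries of $\gamma$ are $O(1)$. Its two off-diagonal entries and the two coordinates of its translation part are multiples of $Q$. Because $1\ll U\le V$, these four numbers are $O(\Delta V)=O(QX^\eps)$.

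From these two facts, together with~\eqref{eq:moment} and~\eqref{eq:orbit}, we deduce that
\begin{equation}\label{eq:local}
\int_\Omega|F(g\Lambda_0)|^{12}\,dg\lesssim\cN^5\,\frac{Q^4}{UV}\int_\cY\frac{|F|^{12}}{N^5}\lesssim\frac{Q^4}{UV}\,\cN^6.
\end{equation}

Finally, let $h(g)=F(g\Lambda_0)$ with $w_1=w$. This is a smooth function on $G(\R)$ whose value at the identity is $S$. Fix a basis $Z_1,\dots,Z_5$ of the Lie algebra, and let $Z_ih(g)$ be the derivative of $h(\exp(tZ_i)g)$ at $t=0$. Since $12>5=\dim G(\R)$, the Sobolev inequality on a ball of radius $c_1\Delta$ gives
$$
|S|^{12}\ll\Delta^{-5}\int_\Omega\Bigl(|h(g)|^{12}+\sum_{i=1}^5|\Delta Z_ih(g)|^{12}\Bigr)\,dg.
$$
Each $\Delta Z_ih(g)$ is again of the form $F(g\Lambda_0)$, with the weight
$$
w_1(z)=\Delta\,\frac{d}{dt}\,w(\exp(tZ_i)z)\Big|_{t=0},
$$
which is $O(1)$ and supported in $\cL$. So~\eqref{eq:local} applies to all six terms. This proves~\eqref{eq:target}, and with it Theorem~\ref{thm:key}.

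\end{document}
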